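\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\ez}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\mathrm{e}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\rb}{\overline{\mathbf{b}}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Grad}{\bm{\nabla}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
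\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title{Splitting of weighted Lorentz--Finsler manifolds:\\ General weights and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the timelike splitting theorem for Finsler spacetimes with an arbitrary direction-dependent weight, and in particular for the unweighted Ricci curvature. The only completeness assumption is the $\ez$-completeness of timelike rays. For globally hyperbolic spacetimes we show, without the Berwald condition, that the Busemann function of a complete timelike line realizes the spacetime as an open subset of a product. Examples in every dimension show that this subset can be proper, so Galloway's splitting theorem fails for Finsler spacetimes. We also obtain a warped product splitting in the extremal case $N=0$.
\end{abstract}

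\section{Introduction}

This article studies how much of the following theorem survives in Lorentz--Finsler geometry.

\begin{theorem}[Lorentzian splitting theorem]\label{th:Lor}
Suppose that a connected Lorentzian spacetime has $\Ric \ge 0$ in timelike directions and contains a complete timelike straight line. If it is timelike geodesically complete or globally hyperbolic, then it is a product $(\R \times \Sigma,-\td t^2+h)$.
\end{theorem}

Eschenburg \cite{Es} proved this with both global hypotheses in force. The globally hyperbolic case is due to Galloway \cite{Ga}, and the complete case to Newman \cite{Ne}. Other proofs were given in \cite{GH,BGMOS}, and weighted versions in \cite{Ca,WW}.

Following Ohta's work \cite{Oh} on positive-definite Finsler metrics, Lu, Minguzzi and Ohta \cite[Theorem~1.2]{LMO3} obtained a splitting theorem for weighted Finsler spacetimes $(M,L)$. What splits is the Lorentzian metric $g_V$ which approximates $L$ in the direction of the gradient $V$ of the Busemann function. They assumed timelike geodesic completeness, $\ez$-completeness, the Berwald condition, the metrizability of the connection, and a condition on the universal cover.

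The strongest result known to us is that of Caponio, Ohanyan and Ohta \cite[Theorem~1.1]{COO}. For weights induced from a measure, they split $g_V$ when $(M,L)$ is either timelike geodesically complete, or Berwald and globally hyperbolic. In our convention $\dim M=n+1$, their range of the effective dimension is $N \in (-\infty,-1) \cup [n,\infty]$, and an $\ez$-completeness condition is added when $N \notin [n,\infty)$. Three cases were left untreated.
\begin{itemize}
\item Weights not induced from a measure. As pointed out in \cite[\S 1]{COO}, this includes the basic hypothesis $\Ric \ge 0$.
\item Globally hyperbolic spacetimes which are not Berwald.
\item The extremal case $N=0$, which is raised in the last remark of \cite{LMO3}.
\end{itemize}

Our main result settles the first case.

\begin{theorem}[Splitting theorem]\label{th:main}
Let $(M,L)$ be a connected Finsler spacetime of dimension $n+1$, and let $\psi:\Omega \lra \R$ be smooth and positively $0$-homogeneous. Assume that $\Ric_N \ge 0$ on $\Omega$ for some $N \in (-\infty,0) \cup [n,\infty]$, and that
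\begin{enumerate}[$(1)$]
\item for some $\ez$ in the range \eqref{eq:range}, all future and past timelike rays are $\ez$-complete;
\item $M$ contains a timelike straight line $\eta$.
\end{enumerate}
Then the Busemann function $\bb$ of $\eta$ is smooth on $M$, the vector field $V=\Grad(-\bb)$ is complete and parallel, and its flow gives an isometry
\[ (\R \times \Sigma,-\td t^2+h) \lra (M,g_V), \qquad \Sigma:=\bb^{-1}(0), \quad h:=g_V|_{T\Sigma}. \]
Each integral curve of $V$ is a straight line bi-asymptotic to $\eta$, along which $\psi(V)$ is constant.

If $L$ is Berwald, then the flow of $V$ preserves $L$. If $L$ is Berwald and timelike geodesically complete, then $(\Sigma,h)$ is complete.
\end{theorem}

Here $\Omega$ is the set of future-directed timelike vectors, and $\Ric_N$ is the weighted Ricci curvature associated with $\psi$. Rays and lines are inextendible maximizing geodesics, not assumed to have infinite length. The $\ez$-completeness of a ray means that a weighted length is infinite (Definition~\ref{df:cplt}). Parallel means that $D^V_w V=0$ for all $w$.

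Theorem~\ref{th:main} contains \cite[Theorem~1.2, Corollary~1.3]{LMO3}. Of the five assumptions listed above, the splitting of $g_V$ needs only the $\ez$-completeness, and only along rays. Taking $\psi=0$ gives the Finsler version of Newman's theorem.

\begin{corollary}[Unweighted case]\label{cr:unw}
If a connected, timelike geodesically complete Finsler spacetime has $\Ric \ge 0$ on $\Omega$ and contains a timelike straight line, then $(M,g_V)$ is isometric to a product $(\R \times \Sigma,-\td t^2+h)$.
\end{corollary}

Under global hyperbolicity, the parallel field $V$ still exists on all of $M$.

\begin{theorem}[Globally hyperbolic case]\label{th:gh}
Let $(M,L,\psi)$ be a connected, globally hyperbolic, weighted Finsler spacetime with $\Ric_N \ge 0$ on $\Omega$, $N \in (-\infty,0) \cup [n,\infty]$, and let $\eta:\R \lra M$ be a complete timelike straight line. If $N \notin [n,\infty)$, assume also condition {\rm (B)} of Section~$\ref{sc:key}$, which holds for instance when $\psi$ is bounded above.

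Then $\bb$ is smooth on $M$, $V=\Grad(-\bb)$ is parallel, and $\psi(V)$ is constant along $V$. There is an isometry of $(M,g_V)$ onto an open subset of a product $(\R \times \Sigma,-\td t^2+h)$ which takes $\bb$ to $t$ and $V$ to $\del_t$. It is onto $\R \times \Sigma$ if $L$ is Berwald or has bounded Cartan tensor.
\end{theorem}

For $N \in [n,\infty)$, Theorems~\ref{th:main} and \ref{th:gh} contain \cite[Theorem~1.1]{COO}. Proposition~\ref{pr:onto} gives a necessary and sufficient condition for surjectivity. Some condition is indeed needed.

\begin{theorem}[Failure of Galloway's theorem]\label{th:ex}
Let $n \ge 1$ and $\Lambda:=\{(t,x) \in \R^2 \,|\, t \ge 0,\ x \le 0\}$. The manifold $M=(\R^2 \setminus \Lambda) \times \R^{n-1}$ carries a smooth, globally hyperbolic Lorentz--Finsler structure with $\Ric \ge 0$ on $\Omega$, for which $\eta(t)=(t,1,0)$ is a complete timelike straight line, $\bb=t$, and $g_V$ is the Minkowski metric. In particular, $V$ is incomplete and $(M,g_V)$ does not split.
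\end{theorem}

For $N=0$ we consider the set $I(\eta)$ of points lying both in the chronological future and in the chronological past of $\eta$.

\begin{theorem}[Warped product splitting]\label{th:warp}
Let $(M,L)$ be a connected Finsler spacetime whose weight $\psi$ is induced from a smooth positive measure $\fm$. Assume that $\Ric_0 \ge 0$ on $\Omega$ and that all future and past timelike rays are $0$-complete. Let $\eta:(\alpha,\beta) \lra M$ be a timelike straight line, and put $a(t):=\e^{\psi(\dot\eta(t))/n}$. Then $\bb$ is smooth on $I(\eta)$ and
\[ \big( I(\eta),g_V,\fm \big) \cong \big( (\alpha,\beta) \times \Sigma,\ -\td t^2+a(t)^2 h,\ \td t \otimes \fn \big) \]
for a Riemannian manifold $(\Sigma,h)$ with a measure $\fn$. If $\int a \,\td t$ diverges at both $\alpha$ and $\beta$, then $I(\eta)=M$.
\end{theorem}

Without the last assumption, $I(\eta)$ can be smaller than $M$ (Remark~\ref{rm:AdS}).

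Our proofs use the idea of Braun, Gigli, McCann, Ohanyan and S\"amann \cite{BGMOS}, also basic to \cite{COO}, of replacing the d'Alembertian by an elliptic operator which agrees with it on solutions of the eikonal equation. A general weight provides no divergence structure. We therefore work in non-divergence form and prove a maximum principle of the type established by Andersson, Galloway and Howard \cite{AGH}. The analysis of co-rays goes back to \cite{Es,GH}. We define them by a calibration inequality, as in weak KAM theory, and this frees that analysis from completeness and causality assumptions. To globalize, we transport $V$ along arbitrary paths, so the completeness of $V$ is not needed at that stage. The counterexample uses Bryant's description of a Finsler surface as the leaf space of a Legendrian foliation \cite{Br}, which allows us to prescribe the curvature.

Sections~\ref{sc:pre} and \ref{sc:wt} collect the background and introduce the elliptic operator. Section~\ref{sc:bus} treats co-rays and Busemann functions, and Section~\ref{sc:key} the maximum principle. Theorems~\ref{th:main}, \ref{th:gh} and \ref{th:warp} are proved in Section~\ref{sc:split}, and Theorem~\ref{th:ex} in Section~\ref{sc:ex}.

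\section{Preliminaries for Finsler spacetimes}\label{sc:pre}

We use the conventions of \cite{LMO3}. The manifold $M$ is connected and has dimension $n+1 \ge 2$. Repeated indices are summed.

\begin{definition}[Finsler spacetimes]
A \emph{Lorentz--Finsler structure} is a positively $2$-homogeneous function $L:TM \lra \R$, smooth on $TM \setminus 0$, whose fiberwise Hessian $g_v$ has signature $(-,+,\ldots,+)$ at every $v \neq 0$. A \emph{Finsler spacetime} is such a pair $(M,L)$ together with a smooth vector field on which $L<0$. The component of $\{L<0\} \cap T_xM$ containing this field is denoted by $\Omega_x$, and $\Omega:=\bigcup_x \Omega_x$.
\end{definition}

Each $\Omega_x$ is a convex cone, and $F:=\sqrt{-2L}$ is concave on its closure. Causal curves are locally Lipschitz and future-directed. The length of a causal curve is $\ell(\gamma):=\int F(\dot\gamma)$, and $d(x,y)$ is the supremum of the lengths of causal curves from $x$ to $y$ (zero if there is none). The symbols $\ll$, $\le$, $I^\pm$, $J^\pm$ have their usual meaning.

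Timelike geodesics have unit speed unless otherwise stated. A \emph{future timelike ray} is a future inextendible timelike geodesic $[0,l) \lra M$, $l \le \infty$, all of whose segments are maximizing. Past rays and \emph{straight lines} (inextendible in both directions) are defined likewise. Statements about the past follow from those about the future by passing to the \emph{reverse structure} $L(-v)$, with the weight $\psi(-v)$.

We need the following standard facts; see \cite{Mi1,Mi2} and \cite[\S\S 2, 4]{LMO3}, and \cite{FS} for Cauchy hypersurfaces.
\begin{enumerate}[(C1)]
\item The relation $\ll$ is open, and $x \ll y \le z$ implies $x \ll z$. The function $d$ is lower semi-continuous and satisfies the reverse triangle inequality.
\item A maximizing causal curve of positive length is, up to parametrization, a timelike geodesic $\xi:[0,l] \lra M$. The points $\xi(r)$ and $\xi(s)$ are not conjugate for $0 \le r<s<l$.
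\item Every point has a convex neighborhood $U$. Distinct points $y,z \in U$ are joined by a unique geodesic in $U$, which depends smoothly on $(y,z)$. When it is timelike, we write $d_U(y,z)$ for its length.
\item Let $\gamma_k:[0,\infty) \lra M$ be future inextendible causal curves, parametrized by the arclength of a complete Riemannian metric, such that $\gamma_k(0)$ converges. Then a subsequence converges locally uniformly to a future inextendible causal curve $\xi$, and along it $\limsup \ell(\gamma_k|_{[0,s]}) \le \ell(\xi|_{[0,s]})$ for all $s$.
\item If $(M,L)$ is globally hyperbolic, then the sets $J^+(x) \cap J^-(y)$ are compact, $d$ is finite and continuous, and any $x \ll y$ are joined by a maximizing geodesic. Moreover, some smooth hypersurface is met exactly once, and transversally, by every inextendible timelike curve. Conversely, a spacetime is globally hyperbolic if it has a temporal function and all the sets $J^+(x) \cap J^-(y)$ are relatively compact.
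\end{enumerate}

Let $\Gamma^k_{ij}(v)$ be the coefficients of the Chern connection, which are smooth and $0$-homogeneous on $TM \setminus 0$. Let $D^v$ be the covariant derivative with reference vector $v$. The structure is \emph{Berwald} if $\Gamma^k_{ij}$ is independent of $v$; parallel transports are then linear and preserve $L$. The curvature endomorphism in the Jacobi equation is denoted by $R_v$, and $\Ric(v):=\trace R_v$. We say that $L$ has \emph{bounded Cartan tensor} if the third fiberwise derivative $\del^3 L_v(w,w,w)$ is bounded over all $v \in \Omega$ and $w$ with $F(v)=1$, $g_v(v,w)=0$ and $g_v(w,w)=1$.

A function $u$ is \emph{temporal} if $\td u>0$ on $\overline{\Omega} \setminus 0$. Then $\Grad(-u)$ is the unique $v \in \Omega$ with $g_v(v,\cdot)=-\td u$, and it depends smoothly on $\td u$. We call a smooth temporal function $u$ \emph{eikonal} if $V=\Grad(-u)$ satisfies $F(V)=1$. In this case the integral curves of $V$ are geodesics. The Hessian $\sB(w):=D^V_w V$ is $g_V$-symmetric, annihilates $V$, and satisfies
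\begin{gather}
g_V(\sB w,w)=-\big( \del_i \del_j u-\Gamma^k_{ij}(V)\del_k u \big) w^i w^j, \qquad
\mathcal{L}_V g_V=2g_V(\sB\,\cdot,\cdot), \label{eq:Hess}\\
\sB'+\sB^2+R_V=0, \label{eq:Ricc}
\end{gather}
where $\mathcal{L}$ is the Lie derivative and the prime is the covariant derivative along $V$ (see \cite{Mi2,LMO1,LMO2}). We also view $\sB$ as an endomorphism of the $g_V$-orthogonal complement $V^\perp$.

\section{Weighted Finsler spacetimes}\label{sc:wt}

As in \cite{LMO1,LMO2}, a \emph{weight} is a smooth, positively $0$-homogeneous function $\psi$. We need it only on $\Omega$. Write $\psi'(v)$ and $\psi''(v)$ for the derivatives of $\psi(\dot\xi(t))$ at $t=0$, where $\xi$ is the geodesic with $\dot\xi(0)=v$. The \emph{weighted Ricci curvature} is
\[ \Ric_N(v):=\Ric(v)+\psi''(v)-\frac{\psi'(v)^2}{N-n}, \]
and $\Ric_\infty$, $\Ric_n$ are its limits as $N \to \infty$, $N \downarrow n$. A smooth positive measure $\fm$ induces a weight, defined on all of $TM \setminus 0$, by $\fm=\e^{-\psi(v)}\sqrt{-\det g_{ij}(v)} \,\td x^0 \cdots \td x^n$.

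\begin{definition}[$\ez$-range and $\ez$-completeness \cite{LMO1}]\label{df:cplt}
For $N \in (-\infty,0] \cup [n,\infty]$, the \emph{$\ez$-range} is given by
\begin{equation}\label{eq:range}
\ez=0 \ \text{ if } N=0, \qquad \ez \in \R \ \text{ if } N=n, \qquad \ez^2<\frac{N}{N-n} \ \text{ otherwise},
\end{equation}
where $N/(N-n):=1$ for $N=\infty$. For a timelike geodesic $\xi$, put
\[ \ell_\ez(\xi):=\int \e^{\frac{2(\ez-1)}{n}\psi(\dot\xi(s))} \,\td s. \]
A ray $\xi$ is \emph{$\ez$-complete} if $\ell_\ez(\xi)=\infty$.
\end{definition}

If $N=n$, we can replace $N$ with a slightly larger number and keep both $\Ric_N \ge 0$ and \eqref{eq:range}. Thus we assume $N \neq n$ from now on.

Let $\sB$ be a symmetric solution of \eqref{eq:Ricc} on the normal bundle of a timelike geodesic. Let $\sB_0$ be its trace-free part, and let $\theta:=\trace \sB-\psi'$ be the \emph{weighted expansion}. The trace of \eqref{eq:Ricc} gives the weighted Raychaudhuri equation of \cite{LMO1} in the form
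\begin{equation}\label{eq:Ray}
\theta'+\frac{2(1-\ez)}{n}\psi'\theta
+\frac{1}{n}\bigg( \theta^2+2\ez\theta\psi'+\frac{N}{N-n}(\psi')^2 \bigg)
+\trace(\sB_0^2)+\Ric_N=0.
\end{equation}
By \eqref{eq:range}, the third term is at least $c\theta^2$ for a constant $c=c(n,N,\ez)>0$.

For a temporal function $u$, with $v:=\Grad(-u)$, we define
\begin{equation}\label{eq:Q}
Q[u]:=\bigg( g^{ij}(v)+\frac{2v^i v^j}{F(v)^2} \bigg) \big( \del_i \del_j u-\Gamma^k_{ij}(v)\del_k u \big)+\psi'(v).
\end{equation}
The coefficient matrix is the identity in a $g_v$-orthonormal frame containing $v/F(v)$, so $Q$ is elliptic. Up to a factor, its principal part is that of the $p$-d'Alembertian of \cite{BGMOS,COO} with $p=0$. If $u$ is eikonal, then \eqref{eq:Hess} and $\sB(V)=0$ give $Q[u]=-\theta$. The corresponding operator of the reverse structure is $u \longmapsto -Q[-u]$.

The next lemma is the Laplacian comparison theorem of \cite{LMO2}, stated for support functions.

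\begin{lemma}[Comparison]\label{lm:comp}
Assume $\Ric_N \ge 0$ on $\Omega$ and \eqref{eq:range}. Let $\xi:[0,l] \lra M$ be a maximizing timelike geodesic and $0<s<l$. Then there is an eikonal function $\rho$ near $y:=\xi(0)$ such that $\rho \ge s-d(\cdot,\xi(s))$, $\rho(y)=0$, $\Grad(-\rho)(y)=\dot\xi(0)$, and
\[ Q[\rho](y) \le \frac{\e^{\frac{2(\ez-1)}{n}\psi(\dot\xi(0))}}{c\,\ell_\ez(\xi|_{[0,s]})}. \]
\end{lemma}

\begin{proof}
By (C2), each $z$ near $y$ is joined to $\xi(s)$ by a geodesic close to $\xi|_{[0,s]}$ which depends smoothly on $z$. Let $\rho(z)$ be $s$ minus its length. The first variation formula gives all the assertions except the last.

The Jacobi fields vanishing at $\xi(s)$ extend the Hessian $\sB$ at $y$ to a solution of \eqref{eq:Ricc} on $[0,s)$. By \eqref{eq:Ray}, the function $\theta_\ez:=\e^{2(1-\ez)\psi/n}\theta$ satisfies $\theta_\ez' \le -c\,\e^{2(\ez-1)\psi/n}\theta_\ez^2$. If $\theta_\ez(0) \ge 0$, there is nothing to prove. Otherwise $\theta_\ez$ stays negative, and integrating $(1/\theta_\ez)'$ yields $1/\theta_\ez(0)+c\,\ell_\ez(\xi|_{[0,s]}) \le 0$. Since $Q[\rho](y)=-\theta(0)$, this is the claim.
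\end{proof}

\section{Co-rays and Busemann functions}\label{sc:bus}

No assumption on curvature, completeness or causality is made in this section. Let $\eta:(\alpha,\beta) \lra M$ be a timelike straight line. The set $I(\eta):=I^+(\eta) \cap I^-(\eta)$ is open and connected. On it we define the \emph{Busemann functions}
\[ \bb(x):=\lim_{t \uparrow \beta} \big\{ t-d\big( x,\eta(t) \big) \big\}, \qquad
\rb(x):=\lim_{t \downarrow \alpha} \big\{ -t-d\big( \eta(t),x \big) \big\}. \]
The reverse triangle inequality shows that both are eventually non-increasing limits, that
\begin{equation}\label{eq:order}
s<-\rb(x) \le \bb(x)<t \qquad \text{if } \eta(s) \ll x \ll \eta(t),
\end{equation}
and that each of $u=\bb$ and $u=-\rb$ satisfies
\begin{equation}\label{eq:steep}
u(y) \ge u(x)+d(x,y) \qquad \text{for } x \le y \text{ in } I(\eta).
\end{equation}

\subsection{Co-rays}

\begin{definition}[Co-rays]
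A \emph{co-ray} from $y \in I(\eta)$ is a future inextendible causal curve $\xi$ with $\xi(0)=y$ such that
\begin{equation}\label{eq:coray}
\bb(z)+d\big( z,\xi(s) \big) \le \bb(y)+\ell(\xi|_{[0,s]})
\end{equation}
for all $s$ and all $z \in I(\eta)$ with $z \ll \xi(s)$.
\end{definition}

\begin{lemma}[Existence and stability]\label{lm:exist}
Every $y \in I(\eta)$ has a co-ray contained in the closure of $I^-(\eta)$. If $y_k \to y$ and $\bb(y_k) \to \bb(y)$, then every limit curve of co-rays from $y_k$ is a co-ray from $y$.
\end{lemma}

\begin{proof}
By (C1) and (C4), the inequality \eqref{eq:coray} passes to limit curves, even if it holds only up to errors tending to zero. This proves the second assertion.

For the first, choose a causal curve from $y$ to some $\eta(t_k)$ of length at least $t_k-\bb(y)-1/k$. Continue it along $\eta$ to a future inextendible curve $\gamma_k$. For $z \ll \gamma_k(s)$ and $t$ close to $\beta$, we have
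\[ d\big( z,\eta(t) \big) \ge d\big( z,\gamma_k(s) \big)+t-\bb(y)-\frac{1}{k}-\ell(\gamma_k|_{[0,s]}). \]
Thus $\gamma_k$ satisfies \eqref{eq:coray} up to $1/k$, and any limit curve is as required.
\end{proof}

\subsection{The contact set}

Let $\cZ$ be the set of points $x \in I(\eta)$ for which there is a timelike geodesic $\zeta$ with $\zeta(0)=x$ such that
\begin{equation}\label{eq:Z}
\bb\big( \zeta(s) \big)=-\rb\big( \zeta(s) \big)=\bb(x)+s
\end{equation}
for all $s$ near $0$. Clearly $\cZ$ contains $\eta$.

\begin{lemma}[Bi-asymptotic lines]\label{lm:line}
Let $x \in \cZ$, and extend $\zeta$ to an inextendible geodesic. Then $\bb$ and $\rb$ are continuous at $x$, and the future half of $\zeta$ is the only co-ray from $x$ up to parametrization. Moreover, $\zeta$ is a straight line in $\cZ$, and \eqref{eq:Z} holds on its whole domain.
\end{lemma}

The past half of $\zeta$ is likewise the only co-ray for the reverse structure. We say that $\zeta$ is \emph{bi-asymptotic} to $\eta$, and we set $V(x):=\dot\zeta(0)$.

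\begin{proof}
Let $r>0$ be small. By \eqref{eq:steep}, both $\bb$ and $-\rb$ are within $r$ of $\bb(x)$ on the neighborhood $I^+(\zeta(-r)) \cap I^-(\zeta(r))$ of $x$. This proves the continuity.

If $\xi$ is a co-ray from $x$, then \eqref{eq:coray} with $z=\zeta(-r)$ reads $d(\zeta(-r),\xi(s)) \le r+\ell(\xi|_{[0,s]})$. Hence $\zeta|_{[-r,0]}$ followed by $\xi$ is maximizing, and $\xi$ is the future half of $\zeta$ by (C2).

By Lemma~\ref{lm:exist}, this half lies in the closure of $I^-(\eta)$. Being timelike and without future endpoint, it lies in $I^-(\eta)$, hence in $I(\eta)$. For $s>0$, we apply \eqref{eq:coray} to $z=\zeta(s)$ and a later point of $\zeta$, and then use \eqref{eq:steep}, to find
\[ \bb\big( \zeta(s) \big) \le \bb(x)+s \le -\rb\big( \zeta(s) \big). \]
Equality holds by \eqref{eq:order}. The case $s<0$ is symmetric. Finally, \eqref{eq:Z} and \eqref{eq:steep} show that $\zeta$ is maximizing.
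\end{proof}

\begin{lemma}[Closedness]\label{lm:closed}
If $x_k \in \cZ$ converges to $x \in M$ and $V(x_k)$ is bounded in $TM$, then $x \in \cZ$.
\end{lemma}

\begin{proof}
We may assume that $V(x_k)$ converges. The limit lies in $\overline\Omega$ and has $F=1$, so it is timelike. Let $\zeta_k$ and $\zeta$ be the corresponding geodesics. For small $|s|$ and small $r>0$, we have $\zeta_k(s-r) \ll \zeta(s) \ll \zeta_k(s+r)$ when $k$ is large. Hence $\zeta(s) \in I(\eta)$. By Lemma~\ref{lm:line} and \eqref{eq:steep}, both $\bb(\zeta(s))$ and $-\rb(\zeta(s))$ are within $r$ of $\bb(x_k)+s$. Letting $k \to \infty$ and $r \to 0$ gives \eqref{eq:Z}.
\end{proof}

A function on a coordinate ball is \emph{semiconcave} if it becomes concave after subtracting a multiple of $|\cdot|^2$.

\begin{lemma}[Semiconcavity]\label{lm:sc}
Let $x \in \cZ$, and let $\mathcal{O} \subset \Omega$ be a neighborhood of $V(x)$. On every sufficiently small coordinate ball $W$ around $x$, the function $\bb$ is semiconcave, and each co-ray $\xi$ from a point $y \in W$ is a timelike ray with $\dot\xi(0) \in \mathcal{O}$. If $\bb$ is differentiable at $y$, then $\Grad(-\bb)(y)=\dot\xi(0)$.
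\end{lemma}

\begin{proof}
Take a convex neighborhood $U \subset I(\eta)$ of $x$, and $r>0$ with $\zeta([0,r]) \subset U$. Choose compact neighborhoods $W_0$ of $x$ and $W_1$ of $\zeta(r)$ such that all geodesics in $U$ from $W_0$ to $W_1$ are timelike with initial vectors in $\mathcal{O}$.

If $W \subset W_0$ is small enough, then every co-ray $\xi$ from $y \in W$ reaches a point $p \in W_1$ without leaving $U$. Indeed, by Lemmas~\ref{lm:exist} and \ref{lm:line}, any sequence of co-rays whose initial points tend to $x$ has a subsequence converging to the future half of $\zeta$.

As $y \ll p$, we may take $z=y$ in \eqref{eq:coray} at $p$ and at all later points of $\xi$. Thus $\xi$ is a timelike ray, and $\dot\xi(0) \in \mathcal{O}$. The same inequality gives
\[ \bb(z) \le \bb(y)+d_U(y,p)-d_U(z,p) \qquad \text{for all } z \in W, \]
with equality at $z=y$. Hence $\bb|_W$ is the infimum of a family of functions with uniformly bounded second derivatives, so it is semiconcave. Differentiating at $z=y$ gives the last assertion.
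\end{proof}

\section{A key step}\label{sc:key}

In this section we assume that $\Ric_N \ge 0$ on $\Omega$, where $N \in (-\infty,0] \cup (n,\infty]$, and that one of the following holds for some $\ez$ as in \eqref{eq:range}.
\begin{enumerate}[(A)]
\item All future and past timelike rays are $\ez$-complete.
\item $(M,L)$ is globally hyperbolic and $\eta$ is defined on $\R$. Whenever $y_k$ converges in $I(\eta)$, $t_k \to \infty$, and $\xi_k$ is a maximizing geodesic from $y_k$ to $\eta(t_k)$ or from $\eta(-t_k)$ to $y_k$, we have $\ell_\ez(\xi_k) \to \infty$.
\end{enumerate}
In (B), the lengths $\ell(\xi_k)$ tend to infinity by the reverse triangle inequality. The requirement on $\ell_\ez$ is therefore automatic if $N \in [n,\infty)$, with $\ez=1$, and if $\psi$ is bounded above, with $\ez=0$.

\begin{lemma}[Supersolution property]\label{lm:super}
Let $W$ be as in Lemma~$\ref{lm:sc}$. If $\bb$ has a second order Taylor expansion at $y \in W$, then $Q[\bb](y) \le 0$.
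\end{lemma}

\begin{proof}
In case (A), let $\xi:[0,l) \lra M$ be a co-ray from $y$. For $s<l$, take $\rho$ as in Lemma~\ref{lm:comp}. By \eqref{eq:coray}, $\bb \le \bb(y)+\rho$ near $y$, with equality at $y$. Hence $Q[\bb](y) \le Q[\rho](y)$, and we let $s \uparrow l$.

In case (B), fix $\delta>0$, and let $\phi$ be the second order Taylor polynomial of $\bb$ at $y$ minus $\delta|\cdot-y|^2$. Then $\bb-\phi$ has a strict local minimum at $y$. By Dini's theorem, $\bb_k:=k-d(\cdot,\eta(k))$ converges to $\bb$ uniformly near $y$. Thus $\bb_k-\phi$ has local minima at points $y_k \to y$.

Let $\xi_k:[0,l_k] \lra M$ be a maximizing geodesic from $y_k$ to $\eta(k)$. For $s<l_k$, take $\rho$ as in Lemma~\ref{lm:comp}. The reverse triangle inequality gives $\bb_k \le \bb_k(y_k)+\rho$ near $y_k$, so $\rho-\phi$ has a local minimum at $y_k$. It follows that $\dot\xi_k(0)=\Grad(-\phi)(y_k)$, which converges in $\Omega$, and that $Q[\phi](y_k) \le Q[\rho](y_k)$. Letting $s \uparrow l_k$ and $k \to \infty$ yields $Q[\phi](y) \le 0$. Now let $\delta \to 0$.
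\end{proof}

We recall two facts on a semiconcave function $f$ \cite[Theorem~A.2, Lemma~A.3]{CIL}. By Alexandrov's theorem, $f$ has a second order Taylor expansion almost everywhere. By Jensen's lemma, a strict local minimum point of $f$ is a limit of such points $y_k$ with $\td f(y_k) \to 0$ and $\del^2 f(y_k) \ge 0$, and the $y_k$ can be chosen outside any given null set.

\begin{proposition}[Key step]\label{pr:key}
The set $\cZ$ is open. On $\cZ$, the function $\bb=-\rb$ is smooth and eikonal, $V=\Grad(-\bb)$, and $Q[\bb]=0$.
\end{proposition}

\begin{proof}
Fix $x \in \cZ$, and put $u_+:=\bb$, $u_-:=-\rb$ and $f:=u_+-u_- \ge 0$. In coordinates, write
\[ Q[u]=a^{ij}(y,\td u)\del_i\del_j u+a^0(y,\td u). \]
We apply Lemmas~\ref{lm:sc} and \ref{lm:super} to $L$ and to its reverse. On a small ball $W$ around $x$, the functions $u_+$ and $-u_-$ are semiconcave, and almost everywhere
\begin{equation}\label{eq:pm}
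\del^2 u_+ \le C_0, \qquad \del^2 u_- \ge -C_0, \qquad Q[u_+] \le 0 \le Q[u_-].
\end{equation}
Moreover, we can arrange that the points $(y,\td u_\pm(y))$ lie in a compact convex set on which the coefficients are smooth and $(a^{ij}) \ge c_0>0$.

Suppose that $f$ does not vanish identically near $x$. Since $f(x)=0$, there is a closed ball $B=\overline{B}(z,r)$ with $\overline{B}(z,2r) \subset W$ on which $f$ vanishes at exactly one point $y_0$, with $y_0 \in \del B$. Put
\[ \chi:=\e^{-\sigma|\cdot-z|^2}-\e^{-\sigma r^2}, \qquad B':=\overline{B}(y_0,r/2), \]
where $\sigma>0$ will be chosen below. We have $f>0$ on the compact set $\del B' \cap B$, and $\chi<0$ outside $B$. So we can choose $\tau>0$ such that $f-\tau\chi>0$ on $\del B'$ and $\tau\|\del^2\chi\| \le 1$ on $B'$. As $f-\tau\chi$ vanishes at $y_0$, its minimum over $B'$ is attained at an interior point $y_*$.

Jensen's lemma, applied to $f-\tau\chi+|\cdot-y_*|^4$, gives points $y_k \to y_*$ at which \eqref{eq:pm} holds and
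\[ \td f(y_k) \to \tau\,\td\chi(y_*), \qquad \del^2 f(y_k) \ge \tau\,\del^2\chi(y_*)-o(1). \]
At these points, for large $k$, we have the two-sided bound
\[ -C_0 \le \del^2 u_-=\del^2 u_+-\del^2 f \le C_0+2. \]
Write $a_\pm$ for the coefficients evaluated at $(y_k,\td u_\pm(y_k))$. Then \eqref{eq:pm} implies
\[ a_+^{ij}\del_i\del_j f \le (a_-^{ij}-a_+^{ij})\del_i\del_j u_- +a_-^0-a_+^0 \le C_1|\td f| \]
at $y_k$, where $C_1$ is independent of $\sigma$ and $\tau$. Let $k \to \infty$, and put $r_*:=|y_*-z| \in [r/2,3r/2]$. After division by $\tau\e^{-\sigma r_*^2}$, we obtain
\[ 4c_0\sigma^2 r_*^2-2\sigma \sup\trace(a^{ij}) \le 2C_1\sigma r_*. \]
This is false for large $\sigma$. Hence $f=0$ near $x$.

Near $x$, both $\bb$ and $-\bb$ are now semiconcave, so $\bb$ is $C^{1,1}$, and $Q[\bb]=0$ almost everywhere. We regard this as a linear, uniformly elliptic equation for $\bb$ whose coefficients and right-hand side are Lipschitz. Interior regularity of strong solutions \cite[Theorem~9.19]{GT} gives $\bb \in C^{2,1/2}$, and iteration gives $\bb \in C^\infty$. By Lemma~\ref{lm:sc}, $\bb$ is eikonal. The integral curves of $\Grad(-\bb)$ are thus geodesics satisfying \eqref{eq:Z}, so a neighborhood of $x$ lies in $\cZ$.
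\end{proof}

\section{Proofs of the splitting theorems}\label{sc:split}

\subsection{Local splitting}

We keep the assumptions of Section~\ref{sc:key}. By Proposition~\ref{pr:key}, the weighted expansion $\theta$ of $V$ vanishes on $\cZ$. The remaining terms in \eqref{eq:Ray} are nonnegative, so each of them vanishes. Therefore, on $\cZ$,
\begin{equation}\label{eq:umb}
D^V_w V=\lambda\big( w-\td\bb(w)V \big), \qquad \lambda:=\frac{\psi'(V)}{n}, \qquad \lambda=0 \ \text{ if } N \neq 0.
\end{equation}
Consider a flow box $J \times U$ in which $\bb=t$ and $V=\del_t$. By \eqref{eq:Hess},
\begin{equation}\label{eq:twist}
g_V=-\td t^2+\hat a(t,x)^2 h, \qquad \del_t \log\hat a=\lambda,
\end{equation}
for a Riemannian metric $h$ on $U$. If $\psi$ is induced from $\fm$, then \eqref{eq:Hess} also shows that $\theta=\dive_\fm \Grad(-u)$ for every eikonal function $u$. In that case the flow of $V$ preserves $\fm$, so $\fm=\td t \otimes \fn$.

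\subsection{Global splitting}

\begin{proposition}\label{pr:all}
If $N \neq 0$, then $\cZ=M$, $V$ is parallel, and $\psi(V)$ is constant along $V$.
\end{proposition}

\begin{proof}
The set $\cZ$ is open and nonempty. If $\cZ \neq M$, there is a smooth path $\gamma:[0,1] \lra M$ in a chart with $\gamma([0,1)) \subset \cZ$ and $\gamma(1) \notin \cZ$. Along it, \eqref{eq:umb} reads $\dot V^k=-\Gamma^k_{ij}(V)\dot\gamma^i V^j$. The coefficients $\Gamma^k_{ij}$ are bounded over $\gamma$, since they are continuous and $0$-homogeneous on $TM \setminus 0$. By Gronwall's inequality $V$ is bounded along $\gamma$, and Lemma~\ref{lm:closed} gives $\gamma(1) \in \cZ$, a contradiction. The other assertions follow from \eqref{eq:umb}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
Condition (A) holds, so Proposition~\ref{pr:all} applies. By Lemma~\ref{lm:line}, the integral curves of $V$ are straight lines bi-asymptotic to $\eta$. Their halves are $\ez$-complete rays along which $\psi$ is constant, so $V$ is complete. Since $\td\bb(V)=1$, the flow gives a diffeomorphism $\R \times \Sigma \lra M$. It is an isometry by \eqref{eq:twist}.

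Let $L$ be Berwald. A vector field $Y$ invariant under the flow satisfies $D_V Y=D_Y V=0$. Thus the differential of the flow is a parallel transport, and it preserves $L$. Since parallel transports preserve $L$ and $V$, they preserve $g_V$. Hence the torsion-free connection $D$ is the Levi-Civita connection of $g_V$. If $\gamma$ is a geodesic of $(\Sigma,h)$ of sufficiently small speed, then $s \longmapsto (s,\gamma(s))$ is an affinely parametrized timelike geodesic of $L$. So the timelike geodesic completeness of $L$ implies the completeness of $h$.
\end{proof}

\subsection{The globally hyperbolic case}

Under the hypotheses of Theorem~\ref{th:gh}, condition (B) holds and Proposition~\ref{pr:all} applies. Let $\Sigma$ be a hypersurface as in (C5), and let $\pi:M \lra \Sigma$ be the projection along the integral curves of $V$. The map $(\bb,\pi):M \lra \R \times \Sigma$ is an injective local diffeomorphism. The tensor $g_V+\td\bb^2$ is invariant under the flow, and its kernel is spanned by $V$. Hence it equals $\pi^*h$ for a Riemannian metric $h$.

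We identify $M$ with its image, which meets every line $\R \times \{x\}$ in a nonempty open interval. For $w \in V^\perp$, write $|w|:=\sqrt{g_V(w,w)}$.

\begin{proposition}[Criterion for surjectivity]\label{pr:onto}
We have $M=\R \times \Sigma$ if and only if, for every compact set $K \subset \R \times \Sigma$, there is $\delta>0$ such that
\begin{equation}\label{eq:unif}
V+w \in \Omega, \qquad F(V+w) \le 1-\frac{|w|^2}{4}
\end{equation}
at all points of $K \cap M$ and for all $w \in V^\perp$ with $|w| \le \delta$.
\end{proposition}

\begin{proof}
The necessity follows from compactness and the expansion $F(V+w)=1-|w|^2/2+O(|w|^3)$.

For the sufficiency, by symmetry it is enough to exclude that the interval over some $x \in \Sigma$ has a finite supremum $T$. Fix $p=(t_0,x) \in M$, a point $p' \ll p$, and a compact $h$-ball $B$ around $x$ with $\{t_0\} \times B \subset I^+(p')$. Take $\delta$ for $K=[t_0,T+1] \times B$. Let $0<\delta' \le \delta$. By \eqref{eq:unif} and the concavity of $F$, every causal vector $V+w$ with $w \in V^\perp$ at a point of $K \cap M$ satisfies
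\[ |w| \le \delta'+\frac{4}{\delta'}\big( 1-F(V+w) \big). \]
Parametrize a maximizing geodesic from $p$ to $\eta(k)$ as $t \longmapsto (t,x_k(t))$. The integral of the nonnegative function $1-F(V+\dot x_k)$ over $[t_0,k]$ equals $k-t_0-d(p,\eta(k))$, which tends to $\bb(p)-t_0=0$. Thus, as long as the geodesic stays in $K$, the length of $x_k$ is at most $\delta'(T+1-t_0)+o(1)$. Taking $\delta'$ small and $k$ large, we find $y \in B$ arbitrarily close to $x$ with $p'':=(T+1,y) \in M$.

We conclude by the argument of Galloway \cite{Ga}. Let $\gamma:[0,r] \lra B$ be a unit speed path from $y$ to $x$ with $r<\delta/2$, and put
\[ S_s:=[t_0,T+1-s/\delta] \times \{\gamma(s)\}. \]
We have $S_0 \subset M$, and the condition $S_s \subset M$ is open in $s$. Suppose that it holds for all $s<s_0$. From a point of such an $S_s$, follow $\gamma$ backwards with speed $\delta$ as $t$ increases. This curve stays in $\bigcup_{s' \le s} S_{s'}$, is timelike by \eqref{eq:unif}, and ends on $S_0$. Hence $S_s \subset J^+(p') \cap J^-(p'')$ for all $s<s_0$. This set is compact in $M$, so $S_{s_0} \subset M$. It follows that $S_r \subset M$, which contradicts the definition of $T$.
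\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:gh}$]
Only the last assertion remains. If $L$ is Berwald, then parallel transports preserve $L$ and $V$. So a number $\delta$ for which \eqref{eq:unif} holds at one point works at all points.

Suppose that the Cartan tensor is bounded by $C$. For $w \in V^\perp$ with $|w|=1$, put $v:=V+sw$ and $f(s):=F(v)$. The component of $w$ which is $g_v$-orthogonal to $v$ has squared norm $-ff''$. Since $\del^3 L_v$ is $(-1)$-homogeneous and vanishes when one argument is $v$, we have
\[ |ff'''+3f'f''|=|\del^3 L_v(w,w,w)| \le C f^{1/2}|f''|^{3/2} \]
as long as $v \in \Omega$. Moreover, $(f,f',f'')(0)=(1,0,-1)$. Hence there is $\delta=\delta(C)>0$ such that $v \in \Omega$, $f \ge 1/2$ and $f'' \le -1/2$ on $[0,\delta]$. This gives \eqref{eq:unif}.
\end{proof}

\subsection{The case of $N=0$}

As in \cite{Wy,WW}, we pass from a twisted product to a warped product by using that $\Ric_0$ attains its minimum at $V$. Here this is done by varying the eikonal function.

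\begin{proof}[Proof of Theorem~$\ref{th:warp}$]
We first show that $\lambda$ is locally constant on the level sets of $\bb$ in $\cZ$. Work near a point $(t_0,x_0)$ of a flow box as in \eqref{eq:twist}, and let $\phi \in C^\infty(U)$. The method of characteristics gives a smooth family of local eikonal functions $u_r$, for small $|r|$, with $u_0=\bb$ and $u_r=t_0+r\phi$ on $\{t=t_0\}$. Put $V_r:=\Grad(-u_r)$ and $\theta_r:=\dive_\fm V_r$, and denote $\del_r|_{r=0}$ by a dot.

The eikonal equation gives $\del_t \dot u=0$. Hence $\dot u=\phi$, $\dot V=-\hat a^{-2}\grad_h\phi$, and
\[ \hat a^2\dot\theta=-\dive_\fn \grad_h\phi+2h(\grad_h\log\hat a,\grad_h\phi). \]
By \eqref{eq:Ray} with $N=\ez=0$, we have $\td\theta_r(V_r)+\frac{2}{n}\psi'(V_r)\theta_r \le 0$. Equality holds at $r=0$ because $\theta_0=0$. The derivative at $r=0$ must therefore vanish, that is, $\del_t\dot\theta+2\lambda\dot\theta=0$. Thus
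\[ 0=\del_t(\hat a^2\dot\theta)=2h(\grad_h\lambda,\grad_h\phi). \]
Since $\phi$ is arbitrary, $\grad_h\lambda=0$.

Next, call an integral curve of $V$ \emph{good} if $\bb$ maps it onto $(\alpha,\beta)$ and $\lambda=(\log a)'\circ\bb$ on it. The line $\eta$ is good, and $\bb(\cZ) \subset (\alpha,\beta)$ by \eqref{eq:order}. Let $\gamma:[0,1] \lra \cZ \cap \bb^{-1}(t_0)$ be a path starting on a good curve, and let $J \subset (\alpha,\beta)$ be a compact interval containing $t_0$. The condition that the values of $\bb$ on the integral curve through $\gamma(s)$ cover $J$ is open in $s$. Suppose that it holds for $s<s_0$. By the first part and continuity, $\lambda=(\log a)'\circ\bb$ on the portion $\{\bb \in J\}$ of the curves through $\gamma(s)$, $s \le s_0$. Hence $\psi(V)$ is bounded on that portion of the curve through $\gamma(s_0)$. This curve is a straight line, so the $0$-completeness forces it to cover $J$.

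It follows that all integral curves through $\gamma$ are good, so the union of the good curves is open and closed in $\cZ$. By \eqref{eq:twist}, the component $\cZ_0$ of $\cZ$ containing $\eta$ is a warped product of the asserted form.

It remains to identify $\cZ_0$. By \eqref{eq:umb}, the field $Y:=a(\bb)V$ satisfies
\[ D^V_w Y=\frac{\psi'(Y)}{n}\,w \]
on $\cZ_0$. Here $\psi'$ is continuous and $1$-homogeneous on $TM \setminus 0$. Let $\gamma:[0,1] \lra M$ be a smooth path with $\gamma([0,1)) \subset \cZ_0$. Gronwall's inequality shows that $Y$ is bounded along $\gamma$, and hence so is $a(\bb)\,\td\bb(\dot\gamma)=-g_V(Y,\dot\gamma)$. If $\int a \,\td t$ diverges at both ends, it follows that $\bb\circ\gamma$ stays in a compact subset of $(\alpha,\beta)$. By \eqref{eq:order}, the same is true whenever $\gamma(1) \in I(\eta)$. In either case $V$ is bounded along $\gamma$, and $\gamma(1) \in \cZ_0$ by Lemma~\ref{lm:closed}. Therefore $\cZ_0=I(\eta)$, and $\cZ_0=M$ under the divergence condition.
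\end{proof}

\section{A counterexample}\label{sc:ex}

We start from the unit tangent bundle of the Minkowski plane. We keep its contact form and its geodesic flow, but change its fibers by inserting positive curvature in thin bands of directions accumulating at $\del_t$. The new fibers meet the section $\del_t$ only outside $\Lambda$.

The structure will be built on the future cone, and then extended by a theorem of Minguzzi \cite[Theorem~1]{Mi3}, which states the following. Let $L<0$ be positively $2$-homogeneous on a bundle of open sharp convex cones. Suppose that, away from the zero section, $L$ is smooth with Lorentzian Hessian up to the boundary, and that $L=0$ and $\td L \neq 0$ on the boundary. Then $L$ extends to a smooth Lorentz--Finsler structure on $TM$.

\begin{proof}[Proof of Theorem~$\ref{th:ex}$]
There are five steps. In the first four, $n=1$ and $M=\R^2 \setminus \Lambda$. The notation is local to this proof.

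\begin{step}[The new fibers]
On $\R^3$ with coordinates $(t,x,\varphi)$, put
\begin{align*}
\tau&:=t\cosh\varphi-x\sinh\varphi, & q&:=x\cosh\varphi-t\sinh\varphi,\\
X&:=\cosh\varphi\,\del_t+\sinh\varphi\,\del_x, & E&:=\sinh\varphi\,\del_t+\cosh\varphi\,\del_x,\\
\omega&:=\cosh\varphi\,\td t-\sinh\varphi\,\td x, & H&:=\del_\varphi+\tau E.
\end{align*}
Then $X\tau=1$ and $Xq=X\varphi=0$. A direct calculation gives
\begin{gather*}
[X,E]=[X,H]=0, \qquad \omega(X)=1, \qquad \omega(E)=\omega(H)=0,\\
\td\omega(X,\cdot)=0, \qquad \td\omega(E,H)=1.
\end{gather*}

For $k \ge 1$, let $\sigma_k:=2^{-k}$ and $\kappa_k:=4^{-k}/100$, so that $2\kappa_k(k+5) \le \sigma_k/4$. Choose smooth functions $\chi \ge 0$ and $0 \le \mu_k,\nu \le 1$ on $\R$ such that
\begin{gather*}
\supp\chi \subset (-8,-7), \quad \int\chi=\frac12, \qquad \supp\nu \subset (1,2), \quad \nu(3/2)=1,\\
\supp\mu_k \subset (-k-2,3\sigma_k), \qquad \mu_k=1 \ \text{ on } [-k-1,2\sigma_k].
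\end{gather*}
Define
\[ K:=\sum_{k \ge 1}\sigma_k^{-2}\chi(\tau/\sigma_k)\,\mu_k(q)\,\nu(\varphi/\kappa_k) \ge 0. \]
The $k$-th term is supported in the slab $\{\kappa_k \le \varphi \le 2\kappa_k\}$, and these slabs are disjoint.

Denote the derivative along $X$ by a prime. On each integral line of $X$, let $A$ and $B$ solve $y''+Ky=0$ with $A=1$ and $B=\tau$ for $\tau \le -4$. Then $AB'-A'B=1$. We set
\[ Y:=AH-BE=A\,\del_\varphi-SE, \qquad S:=B-\tau A. \]
We have $Y=\del_\varphi$ near the boundary of each slab, and also outside the sets
\[ N_k:=\{\kappa_k \le \varphi \le 2\kappa_k,\ \tau \ge -8\sigma_k,\ -k-2 \le q \le 3\sigma_k\}. \]
As $k \to \infty$, these sets accumulate only on $\Lambda \times \{0\}$. Hence $Y$ is smooth off $\Lambda \times \{0\}$, and it equals $\del_\varphi$ near $M \times \{0\}$.

We claim that, in the $k$-th slab and with $\sigma=\sigma_k$,
\begin{gather}
S \ge 0, \qquad A+S/\sigma \ge 1/2, \label{eq:AS}\\
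A<0 \quad \text{if } \varphi=3\kappa_k/2,\ q \in [-k-1,2\sigma] \text{ and } \tau>-3\sigma. \label{eq:bar}
\end{gather}
Put $r:=\tau+8\sigma$ and $C:=B+8\sigma A=S+rA$. On each integral line of $X$, the function $K$ is supported in $\{0<r<\sigma\}$ and has integral at most $1/(2\sigma)$. Before this support, $A=1$ and $C=r$. Positive solutions of $y''+Ky=0$ are concave, so integration gives
\[ 1/2 \le A \le 1 \ \text{ for } r \le \sigma, \qquad r/2 \le C \le r \ \text{ for } r \ge 0. \]
For $r>0$ we have $(A/C)'=-C^{-2} \le -r^{-2}$. Thus $A/C \le 1/r$, which means $S \ge 0$. For $r \ge \sigma$ it follows that $A+S/\sigma \ge C/r \ge 1/2$. This proves \eqref{eq:AS}. In the situation of \eqref{eq:bar}, the integral of $K$ equals $1/(2\sigma)$. Hence $A' \le -1/(4\sigma)$ for $r \ge \sigma$, and $A<0$ for $r>5\sigma$.
\end{step}

\begin{step}[Crossing the slabs]
Along an orbit of $Y$ in the $k$-th slab, \eqref{eq:AS} gives
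\begin{equation}\label{eq:mono}
Yx=-S\cosh\varphi \le 0, \qquad Yt=\tanh\varphi \cdot Yx, \qquad Y(\varphi-x/\sigma_k) \ge 1/2.
\end{equation}
In particular, $t$ and $x$ are non-increasing, and $t-x$ is non-decreasing. The coordinates $(t,x)$ change only in $N_k$, where $x=q\cosh\varphi+\tau\sinh\varphi \ge -k-3$. So an orbit entering at $\varphi=\kappa_k$ stays bounded and leaves the slab in finite time. It must leave through $\varphi=2\kappa_k$. This defines a local diffeomorphism $T_k:\R^2 \lra \R^2$ from the entry point to the exit point.

Write $T_k(t_0,x_0)=(t_1,x_1)$. We claim that
\begin{align}
t_0 \le k \quad &\Longrightarrow \quad t_1 \ge t_0-\sigma_k/4, \label{eq:T1}\\
-2\sigma_k \le t_0 \le k,\ \ x_0 \le \sigma_k \quad &\Longrightarrow \quad x_1 \le -k. \label{eq:T2}
\end{align}
For \eqref{eq:T1}, we may assume that the orbit meets $N_k$. On $N_k \cap \{t \le k\}$ we have $-k-3 \le x \le 2$. Thus \eqref{eq:mono} yields $t_0-t_1 \le 2\kappa_k(k+5) \le \sigma_k/4$.

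For \eqref{eq:T2}, suppose that $x_1>-k$. Then $-k<x \le \sigma_k$ and $-9\sigma_k/4 \le t \le k$ during the whole crossing. At the first point with $\varphi=3\kappa_k/2$, we have $A=Y\varphi \ge 0$. At that point, however, $|\tau-t|$ and $|q-x|$ are at most $(k+2)(\e^\varphi-1) \le \sigma_k/4$. This contradicts \eqref{eq:bar}.

For $p \in M$, the orbit through $(p,0)$ is vertical up to a positive value of $\varphi$, locally uniformly in $p$. It then crosses finitely many slabs and becomes vertical again, over the point $T(p)$, where
\[ T:=T_1 \circ T_2 \circ \cdots:M \lra \R^2. \]
This composition is locally finite, so $T$ is a local diffeomorphism. Define two smooth functions on $M$ by
\[ u:=t+x, \qquad w:=(t-x)\circ T. \]
Then
\begin{equation}\label{eq:blow}
w(p_j) \to \infty \qquad \text{if } p_j \in M \text{ converges to a point } p_\infty \in \Lambda.
\end{equation}
Indeed, fix $k>t(p_\infty)$. For large $j$ we have $-\sigma_k \le t(p_j) \le k$ and $x(p_j) \le \sigma_k$. The maps $T_i$ with $i>k$ increase neither $t$ nor $x$, and by \eqref{eq:T1} they lower $t$ by at most $\sigma_k/4$ in total. Hence \eqref{eq:T2} applies, and the orbit leaves the $k$-th slab with $x \le -k$ and $t \ge -1$. Since $t-x$ is non-decreasing, $w(p_j) \ge k-1$.
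\end{step}

\begin{step}[The Lorentz--Finsler structure]
Let $P \subset \R^3$ be the union of the orbits of $Y$ through $M \times \{0\}$. Each of them is complete and meets $\{\varphi=0\}$ exactly once, transversally. Thus $P$ is open, and the flow identifies it with $M \times \R \ni (p,s)$ so that $Y=\del_s$. Let $\pi:P \lra M$ be the projection, and put
\[ v(p,s):=\td\pi(X) \in T_pM, \qquad Z:=[Y,X]=B'E-A'H. \]
The fields $Y,Z$ span $\ker\omega$, and $\omega([Y,Z])=\td\omega(Z,Y)=AB'-A'B=1$. Hence $[Y,Z] \equiv X+IZ$ modulo $Y$ for a smooth function $I$. With a dot for $\del_s$, we obtain
\begin{equation}\label{eq:ind}
\dot v=\td\pi(Z), \qquad \ddot v=v+I\dot v.
\end{equation}
Locally uniformly in $p$, we also have
\begin{equation}\label{eq:ends}
\begin{aligned}
v&=(\cosh s,\sinh s) && \text{for $s$ below some positive number},\\
\td T(v)&=(\cosh\varphi,\sinh\varphi), \quad \varphi=s+s_0(p), && \text{for large } s.
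\end{aligned}
\end{equation}

The functions $\td u(v)$, $\td w(v)$ and $\td t(v)$ solve $\ddot y=y+I\dot y$. A critical point of a solution at which $y>0$ is a strict local minimum. Since $\td u(v)=\e^s$ for $s \le 0$, the function $\td u(v)$ is positive with positive derivative on $\R$. Since $\td w(v)=\e^{-s-s_0}$ for large $s$, the function $\td w(v)$ is positive with negative derivative on $\R$. In the same way,
\begin{equation}\label{eq:dt}
\td t(v) \ge 1.
\end{equation}
Therefore $\td u$ and $\td w$ are linearly independent, and $s \longmapsto \td u(v)/\td w(v)$ is a diffeomorphism of $\R$ onto $(0,\infty)$. We can thus define a smooth function $L$ on
\[ \Omega:=\{\td u>0,\ \td w>0\} \qquad \text{by} \qquad L\big( r\,v(p,s) \big):=-r^2/2, \quad r>0. \]
Differentiating $L(v)=-1/2$ twice in $s$ and using \eqref{eq:ind}, we find
\begin{equation}\label{eq:on}
g_v(v,v)=-1, \qquad g_v(v,\dot v)=0, \qquad g_v(\dot v,\dot v)=1.
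\end{equation}
So the Hessian of $L$ is Lorentzian. By \eqref{eq:ends}, $L$ coincides with $L_0:=(-\td t^2+\td x^2)/2$ near $\del_t$ and near one boundary ray of $\Omega_p$. It coincides with $T^*L_0$ near the other boundary ray. These rays are null for $L_0$ and $T^*L_0$, respectively. Hence Minguzzi's theorem applies, and $(M,L)$ becomes a Finsler spacetime, time oriented by $\del_t$.
\end{step}

\begin{step}[Curvature and causality]
The map $v$ identifies $P$ with the bundle of unit vectors in $\Omega$. By \eqref{eq:on}, $\omega$ agrees with the Hilbert form $-g_v(v,\td\pi(\cdot))$ on the frame $X,Y,Z$. The geodesic vector field is the Reeb field of the Hilbert form, so it equals $X$. The fields
\[ E=A'Y+AZ, \qquad H=B'Y+BZ \]
commute with $X$. Their projections $A\dot v$ and $B\dot v$ are therefore Jacobi fields along every timelike geodesic. The unit normal field $\dot v$ is parallel along the geodesic, because the normal bundle has rank one. Thus $A''+\Ric(v)A=B''+\Ric(v)B=0$. As $A$ and $B$ have no common zero,
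\[ \Ric(v)=K \ge 0. \]

The function $u+w$ is temporal, and $t$, $u$ and $w$ are non-decreasing along causal curves. Hence these three functions are bounded on every set $J^+(p) \cap J^-(p')$. Such a set is bounded in $\R^2$, and it stays away from $\Lambda$ by \eqref{eq:blow}. So it is relatively compact in $M$, and $(M,L)$ is globally hyperbolic by (C5).
\end{step}

\begin{step}[Conclusion]
For general $n$, consider $L(v)+|z|^2/2$ on the cones
\[ \{(v,z) \,|\, v \in \Omega,\ z \in \R^{n-1},\ |z|<F(v)\} \]
over $(\R^2 \setminus \Lambda) \times \R^{n-1}$. Nonzero vectors in their closures have $v \neq 0$, so Minguzzi's theorem applies again. On these cones the geodesic equation is a product, and $\Ric(v,z)=\Ric(v) \ge 0$. Causal vectors satisfy $|z| \le \td t(v)$ by \eqref{eq:dt}, so the global hyperbolicity persists.

By \eqref{eq:dt} we have $F \le \td t$, with equality at $\del_t$. Hence $\eta(t)=(t,1,0)$ is a complete timelike straight line, and $-\rb \le t \le \bb$. Proposition~\ref{pr:all}, with $\psi=0$ and condition (B), gives $\bb=-\rb=t$ on $M$. Since the structure is Minkowskian near $\del_t$, we conclude that $V=\del_t$ and that $g_V$ is the Minkowski metric.

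A splitting of $(M,g_V)$ would provide a complete, parallel, timelike vector field. Such a field is constant in our coordinates. But every constant timelike field has an integral curve which runs into $\Lambda \times \R^{n-1}$.
\end{step}
This completes the proof.
\end{proof}

We end with two remarks on the scope of the results.

\begin{remark}[The set $I(\eta)$ when $N=0$]\label{rm:AdS}
Consider the following part of the anti-de Sitter plane:
\[ M=(0,\pi) \times \R, \qquad g=-\cosh^2 x\,\td t^2+\td x^2, \qquad \e^\psi=\sin t\cosh x. \]
Along unit speed timelike geodesics we have $\Ric=1$ and $(\e^\psi)''=-\e^\psi$, so $\Ric_0=0$. At both ends of every inextendible timelike geodesic, $\e^\psi$ vanishes to first order. Hence all timelike rays are $0$-complete. The curve $\eta(t)=(t,0)$ is a straight line, and
\[ I(\eta)=\big\{ |\arctan\sinh x|<\min\{t,\pi-t\} \big\} \neq M. \]
Thus $I(\eta)$ cannot be replaced with $M$ in the first assertion of Theorem~\ref{th:warp}.
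\end{remark}

\begin{remark}[Remaining questions]
Theorem~\ref{th:ex} concerns the weight $\psi=0$. We do not know whether the embedding in Theorem~\ref{th:gh} is always surjective when the weight is induced from a measure. Two questions also remain under timelike geodesic completeness. One is whether $(\Sigma,h)$ in Theorem~\ref{th:main} is complete without the Berwald condition. The other is whether $I(\eta)=M$ in Theorem~\ref{th:warp}, as in the Lorentzian result of \cite{WW}.
\end{remark}

{\small
\begin{thebibliography}{BGMOS}

\bibitem[AGH]{AGH} L.~Andersson, G.~J.~Galloway and R.~Howard, A strong maximum principle for weak solutions of quasi-linear elliptic equations with applications to Lorentzian and Riemannian geometry. Comm.\ Pure Appl.\ Math.\ {\bf 51} (1998), 581--624.

\bibitem[BGMOS]{BGMOS} M.~Braun, N.~Gigli, R.~J.~McCann, A.~Ohanyan and C.~S\"amann, An elliptic proof of the splitting theorems from Lorentzian geometry. arXiv:2410.12632.

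\bibitem[Br]{Br} R.~L.~Bryant, Projectively flat Finsler $2$-spheres of constant curvature. Selecta Math.\ (N.S.) {\bf 3} (1997), 161--203.

\bibitem[COO]{COO} E.~Caponio, A.~Ohanyan and S.~Ohta, Splitting theorems for weighted Finsler spacetimes via the $p$-d'Alembertian: beyond the Berwald case. arXiv:2412.20783.

\bibitem[Ca]{Ca} J.~S.~Case, Singularity theorems and the Lorentzian splitting theorem for the Bakry--Emery--Ricci tensor. J.\ Geom.\ Phys.\ {\bf 60} (2010), 477--490.

\bibitem[CIL]{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, User's guide to viscosity solutions of second order partial differential equations. Bull.\ Amer.\ Math.\ Soc.\ {\bf 27} (1992), 1--67.

\bibitem[Es]{Es} J.-H.~Eschenburg, The splitting theorem for space-times with strong energy condition. J.\ Differential Geom.\ {\bf 27} (1988), 477--491.

\bibitem[FS]{FS} A.~Fathi and A.~Siconolfi, On smooth time functions. Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 152} (2012), 303--339.

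\bibitem[Ga]{Ga} G.~J.~Galloway, The Lorentzian splitting theorem without the completeness assumption. J.\ Differential Geom.\ {\bf 29} (1989), 373--387.

\bibitem[GH]{GH} G.~J.~Galloway and A.~Horta, Regularity of Lorentzian Busemann functions. Trans.\ Amer.\ Math.\ Soc.\ {\bf 348} (1996), 2063--2084.

\bibitem[GT]{GT} D.~Gilbarg and N.~S.~Trudinger, Elliptic partial differential equations of second order. Springer, Berlin, 2001.

\bibitem[LMO1]{LMO1} Y.~Lu, E.~Minguzzi and S.~Ohta, Geometry of weighted Lorentz--Finsler manifolds I: Singularity theorems. J.\ Lond.\ Math.\ Soc.\ {\bf 104} (2021), 362--393.

\bibitem[LMO2]{LMO2} Y.~Lu, E.~Minguzzi and S.~Ohta, Comparison theorems on weighted Finsler manifolds and spacetimes with $\epsilon$-range. Anal.\ Geom.\ Metr.\ Spaces {\bf 10} (2022), 1--30.

\bibitem[LMO3]{LMO3} Y.~Lu, E.~Minguzzi and S.~Ohta, Geometry of weighted Lorentz--Finsler manifolds II: A splitting theorem. arXiv:2110.10308.

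\bibitem[Mi1]{Mi1} E.~Minguzzi, Convex neighborhoods for Lipschitz connections and sprays. Monatsh.\ Math.\ {\bf 177} (2015), 569--625.

\bibitem[Mi2]{Mi2} E.~Minguzzi, Raychaudhuri equation and singularity theorems in Finsler spacetimes. Classical Quantum Gravity {\bf 32} (2015), 185008.

\bibitem[Mi3]{Mi3} E.~Minguzzi, An equivalence of Finslerian relativistic theories. Rep.\ Math.\ Phys.\ {\bf 77} (2016), 45--55.

\bibitem[Ne]{Ne} R.~P.~A.~C.~Newman, A proof of the splitting conjecture of S.-T.~Yau. J.\ Differential Geom.\ {\bf 31} (1990), 163--184.

\bibitem[Oh]{Oh} S.~Ohta, Splitting theorems for Finsler manifolds of nonnegative Ricci curvature. J.\ Reine Angew.\ Math.\ {\bf 700} (2015), 155--174.

\bibitem[WW]{WW} E.~Woolgar and W.~Wylie, Curvature-dimension bounds for Lorentzian splitting theorems. J.\ Geom.\ Phys.\ {\bf 132} (2018), 131--145.

\bibitem[Wy]{Wy} W.~Wylie, A warped product version of the Cheeger--Gromoll splitting theorem. Trans.\ Amer.\ Math.\ Soc.\ {\bf 369} (2017), 6661--6681.

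\end{thebibliography}
}

\end{document}
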